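\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\gv{\mathfrak{v}}
\def\gw{\mathfrak{w}}
\def\gz{\mathfrak{z}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\title{Regular Functions on Limits of Commutative Spaces:\\
A Short Proof of Wolf's Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For direct limits $G/K=\varinjlim G_n/K_n$ of compact symmetric spaces, and
of many commutative nilmanifolds, a theorem of J.~A.~Wolf injects the regular
functions on $G/K$ equivariantly and densely into the multiplicity free
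Hilbert space $\varinjlim L^2(G_n/K_n)$. We give a short proof that works on
the spaces $G_n/K_n$ themselves. On a nilmanifold we extend a function by
multiplying its central Fourier transform by a Gaussian, and the theorem then
follows from the euclidean Plancherel theorem. On a compact space it follows
from Schur's Lemma. For some nilmanifolds the original paper describes its
maps in two ways that do not agree, and we prove the theorem for both.
\end{abstract}

\section{Introduction}\label{sec1}

A homogeneous space $M$ of a locally compact group, with compact isotropy, is
called commutative when $L^2(M)$ is multiplicity free, meaning that its
commuting algebra is abelian. The group and the isotropy subgroup then form a
Gelfand pair. We consider increasing sequences $(G_n,K_n)$ of Gelfand pairs
with $K_n=G_n\cap K_{n+1}$, and write $M_n=G_n/K_n$, $G=\bigcup G_n$ and
$K=\bigcup K_n$.

Wolf constructed a Hilbert space $L^2(G/K)=\varinjlim L^2(M_n)$ for compact
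symmetric spaces in \cite{W1} and for commutative nilmanifolds in \cite{W2}.
In \cite{W3} he compared it with a limit of spaces $\cA(M_n)$ of regular
functions. His main result \cite[(1.1); Propositions 3.27, 4.32, 5.40]{W3},
together with the multiplicity statement that accompanies it, is as follows.

\begin{theorem}\label{main}
Let $\{(G_n,K_n)\}$ be one of the systems of compact symmetric spaces in
{\rm \cite[Table 3.13]{W3}} or of commutative nilmanifolds in
{\rm \cite[Tables 4.15, 5.31, 5.41]{W3}}.

{\rm (a)} There are $G_n$--maps $\nu_n:\cA(M_n)\to\cA(M_{n+1})$ with
$(\nu_nf)|_{M_n}=f$. Thus $\cA(G/K):=\varinjlim\{\cA(M_n),\nu_n\}$ is a
$G$--module of functions on $G/K$.

{\rm (b)} Rescaling $\nu_n$ by a positive factor on each irreducible
constituent gives isometric $G_n$--maps $\zeta_n:L^2(M_n)\to L^2(M_{n+1})$.
The representation of $G$ on $L^2(G/K):=\varinjlim\{L^2(M_n),\zeta_n\}$ is
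multiplicity free.

{\rm (c)} There is an injective $G$--map $\eta:\cA(G/K)\to L^2(G/K)$ with
dense image. Hence $\cA(G/K)$ has a $G$--invariant inner product for which its
completion is $L^2(G/K)$.
\end{theorem}

The proof in \cite{W3} first builds $L^2(G)$ and $\cA(G)$ from Plancherel
formulae and formal degrees, and then tracks $K_n$--fixed vectors. For
nilmanifolds it uses Mackey theory, formal degrees of induced representations,
the structure of limits of stabilizers, and a case by case list of highest
weights. The compact case reappears in \cite{OW}, and limits of regular
functions on symmetric spaces are studied further in \cite{HO}. We know of no
other proof for nilmanifolds.

Our proof occupies Sections \ref{sec2} to \ref{sec4}. The main saving is in
Section \ref{sec4}, which treats all the nilmanifolds at once by the three
formulae (\ref{gauss}), with no irreducible representations and no
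classification. The isometry there is the one that Wolf uses for the nilpotent
groups alone \cite[\S\S4.2, 5.1]{W3}. Written without a basis it is visibly
$K_n$--equivariant, so the passage through $L^2(G_n)$ can be dropped.

Section \ref{sec5} compares these formulae with the definitions in \cite{W3}.
There the maps are described both by highest weights and by inclusion of
polynomial rings. The second description gives our formulae. The two are said
to agree in \cite[Proposition 4.21]{W3}, but this fails for some systems, so
we also prove Theorem \ref{main} for the first.

Three other points of interpretation should be mentioned. The spaces of
regular functions listed in \cite[\S\S4,5]{W3} are not stable under
translation. We use invariant spaces that contain them, and show that the
listed functions already have dense image. Next, $L^2(G/K)$ always means the
direct limit, as in the abstract of \cite{W3}, and not the space of
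$K$--invariants in $L^2(G)$; see \cite{DOW} for the lack of $K$--fixed vectors
in infinite rank. Finally, the theorem concerns $\cA(G/K)$ as a module. It need
not be closed under pointwise products: for spheres it consists of the harmonic
polynomials, so it contains $x_1$ but not $x_1^2$.

\section{Direct Limits and Regular Functions}\label{sec2}

In this section we reduce Theorem \ref{main} to a statement about two
consecutive indices.

\subsection{Multiplicity Free Limits.}

The next lemma removes the alignment hypothesis from \cite[Theorem 2.2]{W2}.
The compression argument is a standard one; compare the treatment of
irreducibility in \cite{KS} and of spherical pairs in \cite{Ol}.

\begin{lemma}\label{mf}
A Hilbert space direct limit $\cH=\varinjlim\cH_n$ of multiplicity free
unitary $G_n$--modules is a multiplicity free $G$--module.
\end{lemma}

\begin{pf}
The orthogonal projection $\Pi_n$ onto $\cH_n$ commutes with $G_n$. If bounded
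operators $A$ and $B$ commute with $G$, then $\Pi_nA\Pi_n$ and $\Pi_nB\Pi_n$
belong to the commuting algebra of $\cH_n$, so they commute with each other.
They are uniformly bounded and converge strongly to $A$ and $B$. Hence $AB=BA$.
\end{pf}

\subsection{Comparison of Direct Limits.}

In each case we shall produce $G_n$--maps $\nu_n$, $\zeta_n$ and
$\eta_n:\cA(M_n)\to L^2(M_n)$, with $\zeta_n$ a positive rescaling of $\nu_n$,
such that
\begin{equation}\label{goal}
\begin{aligned}
&(\nu_nf)|_{M_n}=f, &&\zeta_n\text{ is isometric},\\
&\eta_{n+1}\nu_n=\zeta_n\eta_n,\qquad
&&\eta_n\text{ is injective with dense image}.
\end{aligned}
\end{equation}
That suffices. The functions $f,\ \nu_nf,\ \nu_{n+1}\nu_nf,\dots$ extend one
another, so they define a function on $G/K=\bigcup M_n$. This is (a), and (b)
follows from Lemma \ref{mf}. The relation $\eta_{n+1}\nu_n=\zeta_n\eta_n$ says
that the $\eta_n$ define a single $G$--map $\eta$. It is injective on each
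$\cA(M_n)$, and the closure of its image contains each $L^2(M_n)$. This is (c).

The maps $\nu_n$ and $\zeta_n$ must be those of \cite[(2.26), (2.29)]{W3}, so
we recall their definition. One starts from isometric $G_n$--maps $\beta$
between irreducible spherical representations $\pi_n$ and $\pi_{n+1}$, and
puts
\begin{equation}\label{recipe}
\nu_n:\ \langle u,\pi_n(\cdot)e\rangle\ \mapsto\
\langle\beta u,\pi_{n+1}(\cdot)e'\rangle ,
\end{equation}
where $e\ne0$ is $K_n$--fixed and $e'$ is the $K_{n+1}$--fixed vector with
$\beta^*e'=e$. The right side restricts on $G_n$ to
$\langle u,\pi_n(\cdot)\beta^*e'\rangle$. So on each constituent, $\nu_n$ is
the unique multiple of $\beta$ that is right inverse to restriction. The map
$\zeta_n$ is the positive multiple of $\nu_n$ that is isometric.

\subsection{Rescaling.}

Let an increasing sequence of compact groups $C_n$ act compatibly on an
increasing sequence of sets $X_n$. Let $\cP_n$ be a $C_n$--module of functions
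on $X_n$, with an invariant inner product, such that
$\cP_{n+1}|_{X_n}\subset\cP_n$. Suppose that $\cP_n$ is an algebraic direct sum
of inequivalent finite dimensional irreducible modules, which we call its
{\sl summands}. A {\sl matching} assigns to each summand $P\subset\cP_n$ a
summand $P'\subset\cP_{n+1}$ and a $C_n$--map $\beta:P\to P'$, in such a way
that $P\mapsto P'$ is injective and $\beta(P)|_{X_n}\neq0$.

\begin{lemma}\label{rescale}
Given a matching, there are $C_n$--maps $E_n,U_n:\cP_n\to\cP_{n+1}$ and
$D_n:\cP_n\to\cP_n$ such that $E_n$ is right inverse to restriction, $U_n$ is
isometric, and $D_{n+1}E_n=U_nD_n$. On each summand $E_n$ is a multiple of
$\beta$, $U_n$ is a positive multiple of $E_n$, and $D_n$ is a positive scalar.
\end{lemma}

\begin{pf}
By Schur's Lemma, $\beta$ followed by restriction is a nonzero scalar on $P$.
Divide $\beta$ by it to get $E_n$. By Schur's Lemma again, $E_n=s_PU_n$ on $P$
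with $s_P>0$ and $U_n$ isometric. Distinct summands are orthogonal, so $U_n$ is
isometric on $\cP_n$. Define the scalars recursively by $D_{P'}=D_P/s_P$, with
the value $1$ on every summand that is not of the form $P'$.
\end{pf}

\section{Limits of Compact Symmetric Spaces}\label{sec3}

When $G_n$ is compact, $\cA(M_n)$ is the space of $G_n$--finite continuous
functions on $M_n$. It is multiplicity free, and it is dense in $L^2(M_n)$ by
the Peter--Weyl Theorem. So any matching of the spaces $\cP_n=\cA(M_n)$ yields
(\ref{goal}), with
$$
\nu_n=E_n,\qquad \zeta_n=\text{the closure of }U_n,\qquad \eta_n=D_n .
$$

For symmetric spaces, $L^2(G/K)$ is defined by the following choice
(\cite[\S3]{W1}; see also \cite[\S4]{DOW}). The class $1$ fundamental weights
are numbered so that $\xi_{n+1,j}$ restricts to $\xi_{n,j}$. If $P$ has highest
weight $\sum k_j\xi_{n,j}$ then $P'$ has highest weight $\sum k_j\xi_{n+1,j}$,
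and $\beta$ sends a highest weight vector to a highest weight vector $h$. The
root order is adapted to an Iwasawa decomposition. Thus the complexified Lie
algebras of $G_{n+1}$ and $K_{n+1}$ satisfy
$\mathfrak{g}=\mathfrak{k}+\mathfrak{b}$, where $\mathfrak{b}$ is the Borel
subalgebra.

\begin{proposition}\label{symm}
This choice is a matching. Hence Theorem {\rm\ref{main}} holds for compact
symmetric spaces, with the maps {\rm(\ref{recipe})}.
\end{proposition}

\begin{pf}
Clearly $P\mapsto P'$ is injective. It remains to check the classical fact
(cf.\ \cite[\S2]{HO}) that $h$ is nonzero at the base point $o\in M_n$. We have
$P'=\cU(\mathfrak{k})\cU(\mathfrak{b})h=\C h+\mathfrak{k}P'$, and every
function in $\mathfrak{k}P'$ vanishes at $o$. If $h(o)=0$ then all of $P'$
vanishes at $o$, hence everywhere by transitivity. That is impossible.
\end{pf}

The weights serve only to single out Wolf's maps. The existence of a matching
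needs no structure theory.

\begin{proposition}\label{anycompact}
If the $(G_n,K_n)$ are any Gelfand pairs of compact Lie groups with
$\dim M_n<\dim M_{n+1}$, then a matching exists. Hence the conclusions of
Theorem {\rm\ref{main}} hold.
\end{proposition}

\begin{pf}
Let $0\ne f\in P$ and let $\mu$ be the invariant measure on $M_n$. The measure
$\bar f\mu$ on $M_{n+1}$ is nonzero and singular, so its Peter--Weyl expansion
has infinitely many nonzero terms. Thus for infinitely many summands $P'$ the
$G_n$--module $P'|_{M_n}$ is not orthogonal to $P$, and therefore contains $P$.
Run through the countably many $P$, choosing each time such a $P'$ that has not
yet been used. Let $\beta:P\to P'$ be an equivariant section of restriction.
\end{pf}

\section{Limits of Commutative Nilmanifolds}\label{sec4}

In this section we treat the Heisenberg nilmanifolds and the more general ones
together.

\subsection{The Groups and Their Gaussians.}

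Let $\gz$ and $\gv_1\subset\gv_2\subset\cdots$ be finite dimensional euclidean
spaces, and write $\gv_{n+1}=\gv_n\oplus\gw_n$ orthogonally. Given an
antisymmetric bilinear map $[\,\cdot,\cdot\,]$ on $\bigcup\gv_n$ with values in
$\gz$, let
$$
N_n=\gz\times\gv_n,\qquad (z,v)(z',v')=(z+z'+\tfrac12[v,v'],\,v+v').
$$
The compact groups $K_n$ act compatibly by automorphisms of the $N_n$,
orthogonally on $\gz$ and on $\gv_n$. Put $G_n=N_n\rtimes K_n$, so that
$M_n=N_n$. Our only further hypothesis is
\begin{equation}\label{commute}
[\gv_n,\gw_n]=0 .
\end{equation}
This corresponds to the nesting of bases assumed in \cite[\S5.1]{W3}. It holds
for the standard inner products in every row of the three tables, because there
$\gv_n$ grows by the addition of coordinates and the bracket does not mix old
coordinates with new ones. Where \cite[Table 5.41]{W3} has a growing abelian
direct factor, we count it as part of $\gv_n$.

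For $t\in\gz$ define a skew operator $J_t$ by
$\langle J_tv,v'\rangle=\langle t,[v,v']\rangle$. By (\ref{commute}) it
preserves every $\gv_n$ and $\gw_n$, so it needs no index $n$. Let $Q_t$ be the
positive definite operator equal to $(-J_t^2)^{1/2}$ on the range of $J_t$ and
to $1$ on its kernel. It is a Borel function of $t$. Put
$$
\gamma_t(v)=\exp\bigl(-\tfrac14\langle Q_tv,v\rangle\bigr),\qquad
d_n(t)=\det(Q_t|_{\gv_n})^{1/2}.
$$
On a euclidean space of dimension $m$ we use $(2\pi)^{-m/2}$ times Lebesgue
measure. Then, for $v\in\gv_n$ and $w\in\gw_n$,
\begin{equation}\label{product}
\gamma_t(v+w)=\gamma_t(v)\gamma_t(w),\qquad
\int_{\gw_n}\gamma_t(w)^2\,dw=d_n(t)/d_{n+1}(t).
\end{equation}
For $k\in K_n$ and $m\geqq n$ we have $J_{kt}=kJ_tk^{-1}$ on $\gv_m$, so
\begin{equation}\label{covariant}
\gamma_{kt}(kv)=\gamma_t(v)\ \ (v\in\gv_m),\qquad d_m(kt)=d_m(t).
\end{equation}

\subsection{Square Integrable Functions and Regular Functions.}

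We write functions on $M_n$ in the form
$f(z,v)=\int_\gz e^{i\langle t,z\rangle}\widehat f(t,v)\,dt$. By the Plancherel
theorem, $f\mapsto\widehat f$ is unitary from $L^2(M_n)$ onto
$L^2(\gz\times\gv_n)$. Left translation by $(z_0,v_0)\in N_n$ and by $k\in K_n$
sends $\widehat f(t,v)$ respectively to
\begin{equation}\label{action}
e^{-i\langle t,\,z_0+\frac12[v_0,v]\rangle}\,\widehat f(t,v-v_0)
\qquad\text{and}\qquad \widehat f(k^{-1}t,k^{-1}v).
\end{equation}

\begin{definition}\label{regular}{\rm
The space $\cA(M_n)$ of {\sl regular functions} is spanned by the
$G_n$--translates of the {\sl basic} functions, which are those with
$$
\widehat f(t,v)=a(t)\,q(Q_t^{1/2}v)\,\gamma_t(v).
$$
Here $a\in L^1(\gz)\cap L^2(\gz)$, and $q$ is a complex valued polynomial on
the real vector space $\gv_n$.}\hfill$\diamondsuit$
\end{definition}

Since $q(y)e^{-|y|^2/4}$ is bounded, regular functions are bounded and
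continuous. By uniqueness of Fourier transforms and continuity in $v$, a regular
function $f$ determines $\widehat f(t,\cdot)$ for almost every $t$. For
$v\in\gv_n$ and $w\in\gw_n$ define
\begin{equation}\label{gauss}
\begin{aligned}
\widehat{\nu_nf}(t,v+w)&=\widehat f(t,v)\,\gamma_t(w),\\
\widehat{\zeta_nf}(t,v+w)&=
 \bigl(d_{n+1}(t)/d_n(t)\bigr)^{1/2}\,\widehat f(t,v)\,\gamma_t(w),\\
\widehat{\eta_nf}(t,v)&=d_n(t)^{1/2}\,\widehat f(t,v).
\end{aligned}
\end{equation}

\begin{proposition}\label{nil}
The maps {\rm(\ref{gauss})} are $G_n$--equivariant and satisfy
{\rm(\ref{goal})}. Hence the conclusions of Theorem {\rm\ref{main}} hold for
every system of commutative nilmanifolds that satisfies {\rm(\ref{commute})}.
\end{proposition}

\begin{pf}
All three maps commute with the first operation in (\ref{action}) because
$[v_0,v+w]=[v_0,v]$, and with the second by (\ref{covariant}). By
(\ref{product}), $\nu_n$ sends basic functions to basic functions and $\zeta_n$
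is isometric. Since $\gamma_t(0)=1$ we have $(\nu_nf)|_{M_n}=f$. The relation
$\eta_{n+1}\nu_n=\zeta_n\eta_n$ can be read off from (\ref{gauss}).

Finally, the change of variable
\begin{equation}\label{change}
F(t,y)\ \mapsto\ d_n(t)^{1/2}F(t,Q_t^{1/2}v)
\end{equation}
is a unitary operator on $L^2(\gz\times\gv_n)$. For basic $f$ it carries
$a(t)q(y)e^{-|y|^2/4}$ to $\widehat{\eta_nf}$. These products are square
integrable, and they span a dense subspace because the Hermite functions are
complete. So $\eta_n$ maps $\cA(M_n)$ onto a dense subspace of $L^2(M_n)$. It
is injective because $d_n>0$.
\end{pf}

Only $\eta_nf$ has to be square integrable, and one cannot ask this of $f$
itself. On the Heisenberg groups, $\widehat f=e^{-|t|}|t|^r\gamma_t$ gives
$\|f\|^2=\int e^{-2|t|}|t|^{2r-n}\,dt$, which is infinite for large $n$.

\section{Matrix Coefficients on Nilmanifolds}\label{sec5}

We now compare Section \ref{sec4} with the definitions in \cite{W3}. Only
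Tables 4.15 and 5.31 of that paper are involved, since the construction for
Table 5.41 is not carried out there.

\subsection{Fock Spaces.}

In these tables $J_t$ is invertible for almost every $t$. Give $\gv_n$ the
orthogonal complex structure $\pm J_tQ_t^{-1}$, the sign being a convention
fixed once and for all. Let $\cP_{n,t}$ be the space of holomorphic
polynomials, $\cH_{n,t}$ its Fock completion, and $\rho(y)$ the Weyl operators.
Then $N_n$ acts on $\cH_{n,t}$ by $e^{-i\langle t,z\rangle}\rho(Q_t^{1/2}v)$.
The matrix coefficients are $e^{i\langle t,z\rangle}\phi^n_{u,x}(v)$, where
$$
\phi^n_{u,x}(v)=\langle u,\rho(Q_t^{1/2}v)x\rangle .
$$
We use the following standard facts \cite[Chapter 1]{F}.
\begin{itemize}
\item[(F1)] The map $u\otimes\bar x\mapsto d_n(t)^{1/2}\phi^n_{u,x}$ is unitary
from $\cH_{n,t}\widehat\otimes\overline{\cH_{n,t}}$ onto $L^2(\gv_n)$.
\item[(F2)] It carries the elements of $\cP_{n,t}\otimes\overline{\cP_{n,t}}$
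of total degree $\leqq m$ onto the functions $q(Q_t^{1/2}v)\gamma_t(v)$ with
$\deg q\leqq m$.
\item[(F3)] Inclusion $\cH_{n,t}\subset\cH_{n+1,t}$ is an isometric $N_n$--map
whose adjoint is restriction. For $u,x\in\cH_{n,t}$ one has
$\phi^{n+1}_{u,x}(v+w)=\phi^n_{u,x}(v)\gamma_t(w)$.
\end{itemize}

The regular functions on $M_n$ in \cite[(4.18), (5.24)]{W3} are built from the
$e^{-|t|}p(t)\phi^n_{u,x}$. Here $p$ is a polynomial, and $u$ and $x$ run
through normalized polynomials of fixed degrees that depend measurably on $t$
and span $\cP_{n,t}$. By (F1) and (F2) the next lemma applies to them, whether
one integrates against $dt$ or against Plancherel measure $d_n(t)\,dt$.

\begin{lemma}\label{small}
Let $q_{1,t},q_{2,t},\dots$ span the polynomials on $\gv_n$ for almost every
$t$. Suppose that, for each $j$, the degree of $q_{j,t}$ is bounded and its
coefficients are measurable and polynomially bounded in $t$. Then the functions
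with $\widehat f(t,v)=e^{-|t|}p(t)q_{j,t}(Q_t^{1/2}v)\gamma_t(v)$ are regular,
and their images under $\eta_n$ span a dense subspace of $L^2(M_n)$.
\end{lemma}

\begin{pf}
They are finite sums of basic functions. In the coordinates (\ref{change}), let
$F$ be orthogonal to all their images, and put
$g_j(t)=\int q_{j,t}(y)e^{-|y|^2/4}\,\overline{F(t,y)}\,dy$. Then
$e^{-|t|/2}g_j$ is integrable, so the Fourier transform of $e^{-|t|}g_j$ is
real analytic. All its derivatives vanish at $0$. Thus every $g_j$ vanishes
almost everywhere, and $F=0$.
\end{pf}

So Theorem \ref{main}(c) also holds for the submodule of $\cA(G/K)$ generated
by Wolf's functions.

\subsection{Identification of the Maps.}

Let $K_{n,t}$ be the stabilizer of $t$ in $K_n$. By Carcano's criterion
(\cite{Ca}, \cite{BJR}), the Gelfand property implies that $\cP_{n,t}$ is
multiplicity free under $K_{n,t}$. The spherical representations used in
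\cite{W3} are induced from the representations of $N_n\rtimes K_{n,t}$ on
$\cH_{n,t}\otimes\overline P$, where $P$ is a summand of $\cP_{n,t}$. The
$K_{n,t}$--fixed vector is $\sum x_i\otimes\bar x_i$, for an orthonormal basis
$\{x_i\}$ of $P$. On $N_n$, the coefficient of $u\otimes\bar x$ against it is
$e^{i\langle t,z\rangle}\phi^n_{u,x}(v)$. Induction merely integrates such
coefficients over the orbit $K_nt$, which does not depend on $n$.

The map $\beta$ of (\ref{recipe}) is the inclusion of Fock spaces, tensored
with the conjugate of a map $P\to P'$ that identifies highest weight vectors of
the same weight. Lemma \ref{extend} below shows that these maps $P\to P'$ form
a matching. Let $E$, $U$, $D$ be the operators that Lemma \ref{rescale}
attaches to it. By (F1) and (F3), Wolf's maps act on $\widehat f(t,\cdot)$ by
\begin{equation}\label{wolf}
\nu_n:\phi^n_{u,x}\mapsto\phi^{n+1}_{u,Ex},\qquad
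\zeta_n:\phi^n_{u,x}\mapsto(d_{n+1}/d_n)^{1/2}\phi^{n+1}_{u,Ux}
\qquad(u\in\cH_{n,t},\ x\in\cP_{n,t}).
\end{equation}
If always $P\subset P'$, as asserted in \cite[Proposition 4.21]{W3}, then $E$
and $U$ are the inclusion. In that case (F3) shows that (\ref{wolf}) is exactly
(\ref{gauss}).

That assertion can fail. For $K_n=U(1)\times SO(n)$ the polynomial
$z_1^2+\dots+z_n^2$ spans a summand. In $n+1$ variables it is neither
$SO(n+1)$--invariant nor harmonic, so it lies in no summand. The correct
statement is the following piece of classical invariant theory
(cf.\ \cite{Ho}). We may take $n$ large, since discarding finitely many indices
does not change a direct limit.

\begin{lemma}\label{extend}
For large $n$ and almost every $t$, each highest weight vector $h\in\cP_{n,t}$
is the restriction of a highest weight vector of the same weight in
$\cP_{n+1,t}$.
\end{lemma}

\begin{pf}
In both tables $K_{n,t}$ is locally the product of a fixed connected group and
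one or two growing classical groups. The growing factors act on the complex
space $\gv_n$ in one of three ways.

(i) They are unitary, and the linear forms on $\gv_n$ are tensors in their
standard modules (after dualizing a standard module if necessary). With the new
coordinates placed last, the new positive root vectors annihilate $\cP_{n,t}$.
So $h$ itself is the required extension, and $P\subset P'$.

(ii) The growing factor is $SU(n)$, acting on a vector $v$ and a covector
$\xi$. This happens only in row 20 of Table 5.31. By the decomposition into
bigraded spherical harmonics \cite[Chapter 12]{R}, the highest weight vectors
are the monomials in $\xi(v)$, the first coordinate of $\xi$ and the last
coordinate of $v$. With the new coordinates inserted in the middle, the same
monomials are the extensions.

(iii) The growing factor is orthogonal or symplectic, and $\gv_n=V^r$, where
$V$ is its complex standard module and $r$ is fixed. Let the bilinear form on
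$V$ pair the isotropic basis vectors by $(e_i,e_{-i})=1$ for $i>0$, and let the
Borel subgroup stabilize the flag defined by $e_1,e_2,\dots$. Put
$A=\mathrm{span}(e_1,\dots,e_r)$. For $v=(v_1,\dots,v_r)$ define matrices
$$
c_{ij}=(e_i,v_j),\qquad b_{ij}=(v_i,v_j)\qquad(1\leqq i,j\leqq r).
$$
If $\det c\ne0$ then $A+\mathrm{span}(v_j)$ is nondegenerate of dimension $2r$,
and its orthogonal complement maps isometrically onto $A^\perp/A$. So if $v'$
has the same $c$ and $b$, there is an isometry of $V$ that sends $v$ to $v'$
and is trivial on $A$ and on $A^\perp/A$. It is a unipotent element of the
Borel subgroup, hence $h(v)=h(v')$. Once the rank is at least $2r$ we can take
$$
v'_j=\sum_ic_{ij}e_{-i}+e_{r+j}+\tfrac12\sum_ib_{ij}e_{-(r+i)} .
$$
Thus $h=H(c,b)$ for a polynomial $H$, on a dense set and hence everywhere. The
formula for $v'$ also shows that the range of $(c,b)$ does not depend on $n$.
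The Borel subgroup of $(K_{n,t})_\C$ acts on $(c,b)$ through the triangular
group of $A$ and through the fixed factor, again independently of $n$. So
$H(c,b)$ is a highest weight vector of the same weight on $\gv_{n+1}$.
\end{pf}

\subsection{The Highest Weight Description.}

It remains to prove the theorem for the maps (\ref{wolf}) when they differ from
(\ref{gauss}).

\begin{proposition}\label{variant}
The maps {\rm(\ref{wolf})}, together with
$\eta_n:\phi^n_{u,x}\mapsto d_n^{1/2}\phi^n_{u,Dx}$, are $G_n$--equivariant and
satisfy {\rm(\ref{goal})}. Lemma {\rm\ref{small}} holds for this $\eta_n$ as
well.
\end{proposition}

\begin{pf}
In both tables either $\dim\gz=1$, or $\gz$ is $\mathfrak{sp}(1)$,
$\mathfrak{sp}(2)$ or $\mathfrak{u}(2)$. In the latter cases $J_t$ is
multiplication by the matrix $t$, and every $K_n$ acts on $\gz$ as the adjoint
group. So almost every orbit has a unique representative $t$ in a fixed open
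chamber of diagonal matrices, and its diagonal entries are nonzero. For such
$t$, the group $K_{n,t}$ and the complex structure depend only on the signs of
those entries. Construct $E$, $U$, $D$ in these finitely many cases and
transport them along the orbits by $K_1$. The resulting families are measurable
in $t$, and they are covariant under $K_n$ because $K_n=K_1K_{n,t}$. Summands
are homogeneous by multiplicity one, and $E$ is right inverse to restriction,
so all three operators preserve degree. In each degree, $E$, $D$ and $D^{-1}$
are bounded uniformly in $t$.

Left translation by $N_n$ acts on $\phi^n_{u,x}$ through $u$ alone. With the
covariance, this shows that the three maps are $G_n$--equivariant. By (F1),
(F2) and the bounds, the substitutions $x\mapsto Ex$ and $x\mapsto D^{\pm1}x$
send a basic function to a finite sum of basic functions. Hence $\nu_n$
preserves regularity. Also $\eta_n$ is the map of (\ref{gauss}) preceded by a
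bijection of $\cA(M_n)$, so it is injective with dense image. That bijection
preserves the hypotheses of Lemma \ref{small}, which gives the last assertion.
Finally, $\zeta_n$ is isometric by (F1), $\nu_n$ is right inverse to
restriction by (F3), and $D_{n+1}E_n=U_nD_n$ gives
$\eta_{n+1}\nu_n=\zeta_n\eta_n$.
\end{pf}

\begin{thebibliography}{DOW}

\bibitem[BJR]{BJR} C. Benson, J. Jenkins and G. Ratcliff, On Gelfand pairs
associated with solvable Lie groups, Trans. Amer. Math. Soc. {\bf 321} (1990),
85--116.

\bibitem[Ca]{Ca} G. Carcano, A commutativity condition for algebras of
invariant functions, Boll. Un. Mat. Ital. B (7) {\bf 1} (1987), 1091--1105.

\bibitem[DOW]{DOW} M. Dawson, G. \'Olafsson and J. A. Wolf, Direct systems of
spherical functions and representations, J. Lie Theory {\bf 23} (2013),
711--729.

\bibitem[F]{F} G. B. Folland, {\it Harmonic Analysis in Phase Space}, Annals of
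Mathematics Studies {\bf 122}, Princeton University Press, 1989.

\bibitem[H\'O]{HO} J. Hilgert and G. \'Olafsson, The Radon transform and its
dual for limits of symmetric spaces, arXiv:1310.3668.

\bibitem[Ho]{Ho} R. Howe, Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond, in {\it The Schur Lectures (1992)},
Israel Math. Conf. Proc. {\bf 8} (1995), 1--182.

\bibitem[KS]{KS} V. I. Kolomytsev and Yu. S. Samoilenko, Irreducible
representations of inductive limits of groups, Ukrainian Math. J. {\bf 29}
(1977), 402--405.

\bibitem[\'OW]{OW} G. \'Olafsson and J. A. Wolf, The Paley--Wiener theorem and
limits of symmetric spaces, arXiv:1101.4419.

\bibitem[Ol]{Ol} G. I. Ol'shanskii, Unitary representations of infinite
dimensional pairs $(G,K)$ and the formalism of R. Howe, in {\it Representation
of Lie Groups and Related Topics}, Gordon and Breach, 1990, 269--463.

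\bibitem[R]{R} W. Rudin, {\it Function Theory in the Unit Ball of $\C^n$},
Springer, 1980.

\bibitem[W1]{W1} J. A. Wolf, Infinite dimensional multiplicity free spaces I:
Limits of compact commutative spaces, arXiv:0801.3869.

\bibitem[W2]{W2} J. A. Wolf, Infinite dimensional multiplicity free spaces II:
Limits of commutative nilmanifolds, arXiv:0801.3866.

\bibitem[W3]{W3} J. A. Wolf, Infinite dimensional multiplicity free spaces III:
Matrix coefficients and regular functions, arXiv:0909.1735.

\end{thebibliography}

\end{document}
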